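\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\nn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
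\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title[On smallest dense subspaces]{On smallest dense subspaces of non-separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dense subspaces, densely isomorphic normed spaces, injective Banach spaces, Asplund spaces, Martin's Axiom}
\subjclass[2020]{46B26, 46B03 (primary), and 46B20, 46B42, 03E35 (secondary)}

\begin{abstract}
We prove that $\ell_\infty$ has a smallest dense subspace: there is a dense linear subspace $Z$ of $\ell_\infty$ such that every dense linear subspace contains a dense isomorphic copy of $Z$. In particular, any two dense subspaces of $\ell_\infty$ are densely isomorphic, which settles a question of H\'ajek and Russo. The same is true of all $1$-injective spaces, $\ell_\infty/c_0$, $B(\ell_2)$ and the Calkin algebra.

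We then determine exactly which order continuous Banach lattices and which preduals of von Neumann algebras behave in this way. Finally, we show that for Asplund spaces of density $\omega_1$ the existence of such a space is independent of ZFC.
\end{abstract}
\maketitle

\section{Introduction}
Dense subspaces of a Banach space often have properties that are impossible for the space itself. Renorming theory provides typical examples. The space $\ell_\infty$ has no equivalent G\^ateaux smooth norm, yet its dense subspace of finitely valued sequences has an analytic one \cite{DHR}. Likewise, every Banach space with a fundamental biorthogonal system has a dense subspace with a $C^\infty$-smooth norm \cite{DHR2}. In such results the subspace is chosen with care, and one would like to know whether the choice matters.
\begin{center}\emph{Is there one dense subspace that can be found inside all the others?}\end{center}

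The comparison of dense subspaces of a fixed Banach space was taken up by H\'ajek and Russo \cite{HR}, to whom the first notion below is due.

\begin{definition}
Two normed spaces are \emph{densely isomorphic} if they contain isomorphic dense subspaces. We call a Banach space $X$ \emph{densely homogeneous} if any two dense subspaces of $X$ are densely isomorphic. A dense subspace $Z$ of $X$ is \emph{smallest} if every dense subspace of $X$ contains a dense subspace isomorphic to $Z$.
\end{definition}

A space with a smallest dense subspace is clearly densely homogeneous. In this terminology, \cite[Problem 1.2]{HR} reads as follows.

\begin{problem}\label{Problem}
Which Banach spaces are densely homogeneous?
\end{problem}

Separable spaces and the spaces $\ell_1(\Gamma)$ have smallest dense subspaces, by classical perturbation arguments \cite[Section 2]{HR}. In the separable case this subspace is unique up to isomorphism, by a theorem of Grivaux \cite{Grivaux}. On the other hand, no non-separable weakly Lindel\"of determined (WLD) space is densely homogeneous \cite[Theorem A]{HR}. To our knowledge, these were the only cases that had been decided. H\'ajek and Russo asked whether their theorem extends beyond the WLD class, and in particular to $\ell_\infty$. Our first result shows that $\ell_\infty$, and many other large classical spaces, behave instead like separable ones.

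\begin{theoremA}
Each of the following Banach spaces has a smallest dense subspace:
\begin{enumerate}
\item $\ell_\infty$ and, more generally, every $1$-injective space;
\item every non-reflexive quotient of $\ell_\infty$, such as $\ell_\infty/c_0$;
\item $B(\ell_2)$ and the Calkin algebra;
\item every dual $X$ of a separable space such that $X\simeq\ell_\infty(X)$.
\end{enumerate}
\end{theoremA}

Item (i) covers $\ell_\infty(\Gamma)$ and $L_\infty(\mu)$ for $\sigma$-finite $\mu$. By \cite{Kaufmann}, item (iv) covers ${\rm Lip}_0(E)$ for every separable Banach space $E$. The embeddings are implemented by automorphisms arbitrarily close to the identity. It follows that \emph{every} dense subspace of $\ell_\infty$ contains a dense subspace with an analytic norm, which excludes a possibility raised in the introduction to \cite{HR}.

We derive Theorem A from a general criterion in Section \ref{Sec: A}. The classical arguments perturb all vectors of a biorthogonal system simultaneously. Here the vectors are moved one at a time, each move depends on the previous ones, and compactness keeps the resulting operator bounded.\smallskip

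Next, we solve Problem \ref{Problem} completely in a class that contains all WLD spaces, all spaces with a long unconditional basis, all order continuous Banach lattices and all preduals of von Neumann algebras.

\begin{theoremB}
Let $X$ be an unconditional sum of WLD spaces, with $\dens X=\kappa>\omega$. The following are equivalent:
\begin{enumerate}
\item $X$ is densely homogeneous;
\item $X$ has a smallest dense subspace;
\item there is an operator from $X$ into $\ell_1(\kappa)$ with dense range.
\end{enumerate}
If $\kappa$ is regular and these conditions fail, then $X$ has $2^\kappa$ dense subspaces no two of which are densely isomorphic.
\end{theoremB}

When $\cf\kappa>\omega$, condition (iii) says that $X$ contains a complemented copy of $\ell_1(\kappa)$. Thus $C[0,1]^*$ and $\ell_1(\omega_1)\oplus\ell_2(\omega_1)$ are densely homogeneous, while $\ell_1(\omega_1)\oplus\ell_2(\omega_2)$ is not. Theorem B, which contains \cite[Theorem A]{HR}, is proved in Section \ref{Sec: B}.\smallskip

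The spaces in Theorem A contain large copies of $\ell_1$, and so do the densely homogeneous spaces in Theorem B. One might therefore expect the theorem of H\'ajek and Russo to hold at least for Asplund spaces. In Section \ref{Sec: C} we show that, in density $\omega_1$, this cannot be decided in ZFC.

\begin{theoremC}
Under the Continuum Hypothesis, no Asplund space of density $\omega_1$ is densely homogeneous. However, one can construct in ZFC a locally compact scattered space $K$ such that $C_0(K)$ is an Asplund space of density $\omega_1$ and, under Martin's Axiom ${\rm MA}_{\omega_1}$, has a smallest dense subspace.
\end{theoremC}

The second part may be viewed as a linear counterpart of Baumgartner's theorem that all $\aleph_1$-dense sets of reals can be order isomorphic \cite{Baumgartner}.\smallskip

We do not obtain a characterisation valid for all Banach spaces. Theorem C and Proposition \ref{Prop: lp} show that containing $\ell_1(\dens X)$ is not the right condition. We also leave open whether every densely homogeneous space has a smallest dense subspace, and whether ZFC yields a non-separable densely homogeneous space that does not contain $\ell_1$.

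\section{Preliminaries}
All spaces are regarded as real. Subspaces are linear and need not be closed, operators are bounded and linear, and dimension means algebraic dimension. We write $B_X$ for the closed unit ball of $X$, and $\ell_\infty(\Gamma,V)$ for the space of bounded families in $V$ indexed by $\Gamma$. We abbreviate $\ell_\infty(\omega,V)$ to $\ell_\infty(V)$. We refer to \cite{HMVZ} for Banach spaces and to \cite{Kunen} for set theory.

An isomorphism between dense subspaces of $X$ extends to an automorphism of $X$. Hence dense subspaces $Y$ and $Z$ are densely isomorphic if and only if $Y\cap S(Z)$ is dense for some automorphism $S$.

If $\dens X=\kappa$, an \emph{approximating list} is an enumeration $(x_\alpha,\e_\alpha)_{\alpha<\kappa}$ of the pairs $(x,1/n)$, where $n\geq1$ and $x$ runs through a dense set of cardinality $\kappa$. Any vectors $z_\alpha$ with $\|z_\alpha-x_\alpha\|\leq\e_\alpha$ then form a dense set.

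\subsection{M-bases and unconditional sums}
An \emph{M-basis} of $X$ is a biorthogonal system $\{e_\gamma;e^*_\gamma\}_{\gamma\in\Gamma}$ whose vectors are linearly dense and whose functionals separate points. If $X$ is infinite-dimensional, then $|\Gamma|=\dens X$. For $f\in X^*$ we put $\supp f=\{\gamma\colon f(e_\gamma)\neq0\}$. The space is \emph{WLD} if it has an M-basis for which all these supports are countable. Weakly compactly generated spaces are WLD.

We say that $X$ is the \emph{unconditional sum} of closed subspaces $(X_i)_{i\in I}$ if their span is dense and there is a constant $\Lambda$ such that $\|\sum\e_ix_i\|\leq\Lambda\|\sum x_i\|$ for all finite sums with $x_i\in X_i$ and $\e_i\in\{-1,0,1\}$. The associated projections are denoted by $P_i$ and $P_A$ ($i\in I$, $A\subseteq I$).

An order continuous Banach lattice is an unconditional sum of bands with a weak unit, and these are generated by weakly compact order intervals \cite[1.a.9 and 1.b.16]{LT}. For the predual of a von Neumann algebra, take normal states $\varphi_i$ whose supports $p_i$ are orthogonal and add up to $1$. The predual is the unconditional sum of the spaces $\{\psi\colon\psi=\psi(\cdot\,p_i)\}$, which are generated by the weakly compact sets $\{\varphi_i(a\,\cdot)\colon\|a\|\leq1\}$. So Theorem B applies to both classes.

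\subsection{Morasses}
The following object, needed only in Section \ref{Sec: C}, exists in ZFC. It is Velleman's $(\omega,1)$-morass \cite{Velleman}, stated in the language of Todor\v{c}evi\'c's construction schemes \cite{Todorcevic}; see \cite[Theorem 2.2.5]{Cruz} for this form.

\begin{fact}\label{Fact: morass}
There are families $\F_k$ of non-empty finite subsets of $\omega_1$ and integers $m_k,\rho_k$ $(k<\omega)$ such that:
\begin{enumerate}
\item every finite subset of $\omega_1$ is contained in a member of $\bigcup_k\F_k$;
\item all members of $\F_k$ have $m_k$ elements, and the intersection of any two of them is an initial segment of both;
\item every $B\in\F_{k+1}$ is the union of two distinct sets $B_0,B_1\in\F_k$ such that $R=B_0\cap B_1$ has $\rho_k$ elements and $R<B_0\setminus R<B_1\setminus R$.
\end{enumerate}
\end{fact}

We call the members of $\F_k$ \emph{blocks of level $k$}, and $B_0,B_1$ the \emph{halves} of $B$. A block is a union of blocks of any given lower level. So, by (ii), a block $F\subsetneq B$ meets each half of $B$ in an initial segment of $F$, and is therefore contained in a half. By induction, the order isomorphism between two blocks of the same level maps sub-blocks onto sub-blocks. It is the identity on their intersection.

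\subsection{Flexible families}
All our smallest dense subspaces arise from the following property.

\begin{definition}
A linearly dense family $(z_\alpha)$ in a Banach space $X$ is \emph{flexible} if, for every choice of dense sets $D_\alpha\subseteq X$, there is an operator $T$ on $X$ with $\|T\|\leq1$ and $Tz_\alpha\in D_\alpha$ for all $\alpha$.
\end{definition}

By rescaling the sets $D_\alpha$, any bound on $\|T\|$ that does not depend on them is enough.

\begin{lemma}\label{Lemma: flexible}
Let $Z$ be the span of a flexible family in $X$. For every dense subspace $Y$ and every $\e\in(0,1)$ there is an automorphism $S$ of $X$ with $\|S-{\rm Id}\|\leq\e$ and $S(Z)\subseteq Y$. In particular, $Z$ is a smallest dense subspace.
\end{lemma}
\begin{proof}
Take $D_\alpha=\e^{-1}(Y-z_\alpha)$ and $S={\rm Id}+\e T$.
\end{proof}

The next lemma shows the method in its simplest form. The device of displacing a dense set along independent directions goes back to Davis and Johnson \cite{DJ}.

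\begin{lemma}\label{Lemma: l1}
If $\dens X=\kappa>\omega$ and some operator $U\colon X\to\ell_1(\kappa)$ has dense range, then $X$ has a flexible family.
\end{lemma}
\begin{proof}
Let $(e_i)_{i<\kappa}$ be the basis of $\ell_1(\kappa)$ and choose $v_i\in X$ with $\|Uv_i-e_i\|\leq1/2$. The map $e_i\mapsto Uv_i$ extends to an automorphism of $\ell_1(\kappa)$. After composing $U$ with its inverse, we may assume that $Uv_i=e_i$. Write $Ux=(f_i(x))_{i<\kappa}$.

Fix an approximating list $(x_\alpha,\e_\alpha)_{\alpha<\kappa}$. Recursively, choose $i_\alpha<\kappa$ outside the countable supports of $Ux_\alpha$ and of all $Uz_\beta$ ($\beta<\alpha$), and set $z_\alpha=x_\alpha+t_\alpha v_{i_\alpha}$, where $t_\alpha=\e_\alpha/\|v_{i_\alpha}\|$. The indices $i_\alpha$ are distinct. For any vectors $w_\alpha\in B_X$, the operator $Tx=\sum_\alpha f_{i_\alpha}(x)w_\alpha$ has norm at most $\|U\|$, and
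$$Tz_\alpha=t_\alpha w_\alpha+\sum_{\beta<\alpha}f_{i_\beta}(z_\alpha)w_\beta .$$
Given dense sets $D_\alpha$, we can thus choose the $w_\alpha$ recursively so that $Tz_\alpha\in D_\alpha$.
\end{proof}

If $\cf\kappa>\omega$, then $\kappa$ of the vectors $v_i$ above are uniformly bounded, and they span a complemented copy of $\ell_1(\kappa)$. This justifies the comment after Theorem B.

\section{The space $\ell_\infty$ and its relatives}\label{Sec: A}
Lemma \ref{Lemma: l1} does not apply to $\ell_\infty$, since every operator from $\ell_\infty$ into $\ell_1(\kappa)$ is compact. In this section we replace its hypothesis by the following notion and prove Theorem A.

\begin{definition}
Let $X$ and $V$ be Banach spaces. A family $(u_i)_{i\in I}$ in $B_X$ is \emph{$V$-free} if for every family $(v_i)_{i\in I}$ in $B_V$ there is an operator $T\colon X\to V$ with $Tu_i=v_i$ for all $i$.
\end{definition}

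By the Hahn--Banach theorem, a family in $B_X$ that is equivalent to the basis of $\ell_1(I)$ is $\R$-free.

When $V$ is a dual space, we give the operators from $X$ to $V$ the topology of pointwise weak$^*$ convergence, in which closed balls are compact. The key lemma says that, within a suitable compact set, an operator can be changed arbitrarily at one free vector without being changed on a prescribed small set. For $V=\R$ it is essentially a dual form of the renorming theorem of Avil\'es, Mart\'inez-Cervantes and Rueda Zoca \cite{AMR}. Minimality was used for a similar purpose in \cite{KSW,CLL}.

\begin{lemma}\label{Lemma: key}
Let $\kappa$ be an uncountable cardinal, let $V=W^*$ with $\dens W<\kappa$, and let $(u_i)_{i<\kappa}$ be a $V$-free family in $X$. Then there is a non-empty, bounded, compact set $\K$ of operators from $X$ to $V$ with the following property. For every $A\subseteq X$ with $|A|<\kappa$ there is $i<\kappa$ such that, for all $T\in\K$ and $v\in B_V$, some $T'\in\K$ satisfies
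$$T'|_A=T|_A\qquad\text{and}\qquad T'u_i=v.$$
\end{lemma}
\begin{proof}
Let $W_0$ be a dense subset of $W$ of infinite cardinality $\lambda<\kappa$. Put $\Omega=(B_V,w^*)^\kappa$ and $\Phi(T)=(Tu_i)_{i<\kappa}$. By freeness and the open mapping theorem, the continuous map $\Phi$ sends some bounded compact set of operators onto $\Omega$. By Zorn's lemma, this set contains a minimal compact set $\K$ with $\Phi(\K)=\Omega$. From now on $\Phi$ is restricted to $\K$.

For an open set $U\subseteq\K$, consider the open set $U^\#=\Omega\setminus\Phi(\K\setminus U)$. We have
\begin{equation}\label{eq: irreducible}
\Phi(U)\subseteq\overline{U^\#}\subseteq\Phi(\overline U).
\end{equation}
The second inclusion holds because $U^\#\subseteq\Phi(U)$. For the first, let $O\subseteq\Omega$ be an open set that meets $\Phi(U)$. By minimality, the non-empty open set $U\cap\Phi^{-1}(O)$ contains a whole fibre of $\Phi$, so $O$ meets $U^\#$.

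The factors of $\Omega$ have weight at most $\lambda$. Hence disjoint families of non-empty open sets in $\Omega$ have cardinality at most $\lambda$ \cite[Theorem 2.3.17]{Engelking}. A maximal disjoint family of basic open subsets of $U^\#$ has dense union in $U^\#$. Consequently, membership in $\overline{U^\#}$ depends only on a set $J_U$ of at most $\lambda$ coordinates.

Now fix $A$ with $|A|<\kappa$. Let $\mathcal U$ consist of all finite intersections of sets
$$\{T\in\K\colon a<\langle Tx,w\rangle<b\}\qquad(x\in A,\ w\in W_0,\ a,b\in\mathbb Q).$$
The set $\bigcup_{U\in\mathcal U}J_U$ has cardinality at most $\max\{|A|,\lambda\}<\kappa$, so we can pick $i<\kappa$ outside it.

Given $T\in\K$ and $v\in B_V$, let $s\in\Omega$ be obtained from $\Phi(T)$ by changing the $i$-th coordinate to $v$. If $T\in U\in\mathcal U$, then \eqref{eq: irreducible} and the choice of $i$ give $s\in\overline{U^\#}\subseteq\Phi(\overline U)$. These sets $U$ are closed under finite intersections. By compactness, some $T'\in\Phi^{-1}(s)$ belongs to $\overline U$ for all of them. Then $T'u_i=v$, and $\langle T'x,w\rangle=\langle Tx,w\rangle$ for all $x\in A$ and $w\in W_0$.
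\end{proof}

We come to the main result of the section.

\begin{theorem}\label{Th: criterion}
Let $\dens X=\kappa>\omega$ and let $V=W^*$ with $\dens W<\kappa$. Assume that $X$ contains a $V$-free family of cardinality $\kappa$ and that $X$ is a quotient of $\ell_\infty(\Gamma,V)$ for some set $\Gamma$. Then $X$ has a flexible family, and hence a smallest dense subspace.
\end{theorem}
\begin{proof}
Let $(u_i)_{i<\kappa}$ be $V$-free and let $\K$ be given by Lemma \ref{Lemma: key}. Put $E=\ell_\infty(\Gamma,V)$ and let $Q\colon E\to X$ be a surjective operator. We regard the compact space $\K^\Gamma$ as a bounded set of operators from $X$ to $E$. For $x\in X$ and $s\in E$, the set $\{S\in\K^\Gamma\colon Sx=s\}$ is closed.

Fix an approximating list $(x_\alpha,\e_\alpha)_{\alpha<\kappa}$. Recursively, let $i_\alpha$ be the index that Lemma \ref{Lemma: key} assigns to $A_\alpha=\{x_\alpha\}\cup\{z_\beta\colon\beta<\alpha\}$, and set
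$$z_\alpha=x_\alpha+\e_\alpha u_{i_\alpha}.$$
These vectors are dense in $X$.

Let dense sets $D_\alpha$ be given. We choose $s_\alpha\in E$ with $Qs_\alpha\in D_\alpha$ in such a way that the closed sets
$$\mathcal L_\alpha=\{S\in\K^\Gamma\colon Sz_\beta=s_\beta\text{ for all }\beta<\alpha\}\qquad(\alpha\leq\kappa)$$
are non-empty. At limit ordinals this follows from compactness. Suppose that $S\in\mathcal L_\alpha$, where $\alpha<\kappa$. Since $Q$ is open, there is $v\in B_E$ such that $s_\alpha=Sx_\alpha+\e_\alpha v$ satisfies $Qs_\alpha\in D_\alpha$. Applying Lemma \ref{Lemma: key} in each coordinate of $\Gamma$, we find $S'\in\K^\Gamma$ that agrees with $S$ on $A_\alpha$ and maps $u_{i_\alpha}$ to $v$. Then $S'\in\mathcal L_{\alpha+1}$.

Finally, take $S\in\mathcal L_\kappa$. The operator $QS$ maps each $z_\alpha$ into $D_\alpha$, and its norm is bounded independently of the sets $D_\alpha$.
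\end{proof}

\begin{proof}[Proof of Theorem A]
Finite-dimensional spaces are trivial, so we disregard them.

(i) We use Theorem \ref{Th: criterion} with $V=\R$. A $1$-injective space $X$ is complemented in some $\ell_\infty(\Gamma)$, so it is a quotient of that space. Moreover, $X$ is isometric to $C(L)$, where $L$ is the Stone space of a complete Boolean algebra \cite{Kelley}. The cardinality $\kappa$ of this algebra is uncountable and equals $\dens X$. By the Balcar--Fran\v{e}k theorem \cite{BF}, the algebra contains an independent family of cardinality $\kappa$. The corresponding $\pm1$-valued functions are equivalent to the basis of $\ell_1(\kappa)$. (For $\ell_\infty$ this is just the classical independent family of $\cc$ subsets of $\omega$.)

(ii) A surjection from $\ell_\infty$ onto a non-reflexive space $X$ is not weakly compact, so it is an isomorphism on a copy of $\ell_\infty$ \cite{Ros70}. Thus $X$ contains $\ell_1(\cc)$ and $\dens X=\cc$. Again we can take $V=\R$.

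(iii) and (iv) Let $V\neq\{0\}$ be the dual of a separable space. By the Hewitt--Marczewski--Pondiczery theorem, $(B_V,w^*)^\cc$ contains a dense sequence $(d_n)_{n<\omega}$. The vectors $u_i=(d_n(i))_{n<\omega}$, for $i<\cc$, are $V$-free in $\ell_\infty(V)$. Indeed, any family $(v_i)_{i<\cc}$ in $B_V$ is the limit of $(d_n)$ along some ultrafilter, and the weak$^*$ limit along that ultrafilter is an operator from $\ell_\infty(V)$ to $V$ that maps each $u_i$ to $v_i$. Up to a scalar factor, free families lift through surjective operators, by the open mapping theorem. Since $\dens\ell_\infty(V)=\cc$, Theorem \ref{Th: criterion} applies whenever each of $X$ and $\ell_\infty(V)$ is a quotient of the other. Taking $V=X$ gives (iv).

For (iii), take $V=B(\ell_2)$. Both spaces in (iii) are quotients of $\ell_\infty(V)$. Conversely, let $J_{m,n}$ ($m,n<\omega$) be isometries of $\ell_2$ with pairwise orthogonal ranges, and let $\mathcal V$ be a free ultrafilter on $\omega$. The operator
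$$A\mapsto\Big(w^*\text{-}\lim_{n\to\mathcal V}J_{m,n}^*AJ_{m,n}\Big)_{m<\omega}$$
maps $B(\ell_2)$ onto $\ell_\infty(V)$ and vanishes on the compact operators.
\end{proof}

\begin{corollary}
Every dense subspace of $\ell_\infty$ contains a dense subspace that admits an equivalent analytic norm.
\end{corollary}
\begin{proof}
It contains a dense subspace isomorphic to a subspace of the finitely valued sequences, and these admit an analytic norm by \cite[Theorem 3.1]{DHR}.
\end{proof}

We close the section by showing that the quotient hypothesis in Theorem \ref{Th: criterion} cannot be omitted.

\begin{proposition}\label{Prop: lp}
For $1\leq p<\infty$, the space $\ell_\infty\oplus\ell_p$ is densely homogeneous if and only if $p\geq2$.
\end{proposition}
\begin{proof}
If $p\geq2$, then $\ell_p^*$ embeds into $L_1$. So $\ell_p$ is a quotient of $L_\infty\simeq\ell_\infty$, and Theorem A(ii) applies. Let $p<2$. We use two facts from \cite{Ros69}: every operator from $\ell_\infty$ to $\ell_p$ is compact, and $\ell_2(\cc)$ is a quotient of $\ell_\infty$.

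Choose, for as long as possible, decreasing null sequences $t^\xi$ of positive reals with $t^\zeta=o(t^\xi)$ for $\zeta<\xi$. The process stops at a limit ordinal $\beta$ with $|\beta|\leq\cc$. No positive null sequence $t$ satisfies $t^\xi=O(t)$ for cofinally many $\xi<\beta$, since otherwise we could continue. For $x\in\ell_p$ let $\tau(x)=(\|(x_k)_{k\geq n}\|_p)_n$, and choose $b_\xi\in\ell_p$ with $\tau(b_\xi)=t^\xi$. With a surjective operator $Q\colon\ell_\infty\to\ell_2(\beta)$, define the dense subspaces
$$Y=\Big\{\Big(x,\ c+\sum_{\xi<\beta}(Qx)_\xi\, b_\xi\Big)\colon Qx\text{ is finitely supported},\ c\in c_{00}\Big\},\qquad Z=\ell_\infty\oplus c_{00}.$$

Let $\pi$ be the projection onto $\ell_p$ and let $S$ be an automorphism. The set $\pi S(Z)$ is contained in a $\sigma$-compact set. Hence there is a single positive null sequence $t$ with $\tau(y)=O(t)$ for all $y\in\pi S(Z)$. If $(x,y)\in Y$ and $\xi$ is the largest index with $(Qx)_\xi\neq0$, then $\tau(y)$ is asymptotic to $|(Qx)_\xi|\,t^\xi$. Therefore these indices are bounded in $\beta$ as $(x,y)$ runs through $Y\cap S(Z)$. So some non-zero functional $(x,y)\mapsto(Qx)_\xi$ vanishes on $Y\cap S(Z)$, and this subspace is not dense.
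\end{proof}

\section{Unconditional sums of WLD spaces}\label{Sec: B}
This section contains the proof of Theorem B. We begin with a statement that needs no unconditionality, whose case $\mu=\omega_1$ covers all non-separable WLD spaces. The use of ladder systems is borrowed from the theory of almost free abelian groups \cite{EM}.

\begin{theorem}\label{Th: ladder}
Let $\mu\leq\dens X$ be a regular uncountable cardinal. Suppose that $X$ has an M-basis for which $|\supp f|<\mu$ for every $f\in X^*$. Then $X$ has $2^\mu$ dense subspaces no two of which are densely isomorphic.
\end{theorem}
\begin{proof}
Let $\{e_\gamma;e^*_\gamma\}_{\gamma\in\Gamma}$ be the M-basis, with $\|e_\gamma\|=1$ and $\mu\subseteq\Gamma$. For $M\subseteq\Gamma$ put $X_M=\overline{\spn}\{e_\gamma\colon\gamma\in M\}$. Let $\Sigma=\{\delta<\mu\colon\cf\delta=\omega\}$. For $\delta\in\Sigma$, fix successor ordinals $\eta_\delta(n)$ that increase strictly to $\delta$, and set $b_\delta=\sum_n2^{-n}e_{\eta_\delta(n)}$. Each $A\subseteq\Sigma$ determines a dense subspace
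$$Y_A=\spn\big(\{e_\delta+b_\delta\colon\delta\in A\}\cup\{e_\gamma\colon\gamma\in\Gamma\setminus A\}\big).$$
We show that $Y_A$ and $Y_{A'}$ are not densely isomorphic if $A\setminus A'$ is stationary. This suffices: split $\Sigma$ into $\mu$ disjoint stationary sets and let $A$ run through all their unions.

Suppose that $T$ is an automorphism and that $Y_0=Y_A\cap T^{-1}(Y_{A'})$ is dense. Call $M\subseteq\Gamma$ \emph{stable} if
$$Te_\gamma\in X_M,\qquad T^{-1}e_\gamma\in X_M,\qquad\supp(T^*e^*_\gamma)\subseteq M\qquad(\gamma\in M).$$
Then $T(X_M)=X_M$, and the functionals $e^*_\gamma$ ($\gamma\in M$) vanish on $T(X_{\Gamma\setminus M})$. Unions of stable sets are stable, and every set of cardinality less than $\mu$ is contained in a stable one of cardinality less than $\mu$. So there is a continuous increasing chain $(M_\alpha)_{\alpha<\mu}$ of stable sets with $\alpha\subseteq M_\alpha$ and $|M_\alpha|<\mu$. By stationarity, pick $\delta\in A\setminus A'$ such that $\sup(M_\alpha\cap\mu)<\delta$ for all $\alpha<\delta$. Then $M_\delta\cap\mu=\delta$. Put
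$$N=\bigcup_{\alpha<\delta}X_{M_\alpha},\qquad N'=X_{\Gamma\setminus M_\delta}.$$
We have $T(N)=N$. Also $b_\delta\in X_{M_\delta}\setminus N$, because no $M_\alpha$ with $\alpha<\delta$ contains all the ordinals $\eta_\delta(n)$.

Every $e_\gamma$ belongs to $N\cup N'$. If $\gamma\in\Sigma$ and $\gamma<\delta$, then $b_\gamma\in N$. If $\gamma\in\Sigma$ and $\gamma>\delta$, then only finitely many $\eta_\gamma(n)$ are below $\delta$, so $b_\gamma\in N+N'$. Now choose $y\in Y_0$ with $a=e^*_\delta(y)\neq0$, and note that $a$ is the coefficient of $e_\delta+b_\delta$ in $y$. Since $\delta\notin A'$, we can write
$$y=ab_\delta+u+u',\qquad Ty=v+v'\qquad(u,v\in N,\ u',v'\in N').$$
The vector $T(ab_\delta+u)-v=v'-Tu'$ lies in $X_{M_\delta}$ and is annihilated by $e^*_\gamma$ for all $\gamma\in M_\delta$. Hence all its coordinates vanish, and it is zero. Thus $ab_\delta=T^{-1}v-u\in N$, a contradiction.
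\end{proof}

For singular densities we need a second invariant, namely the rank of a family of functionals on a dense subspace. It is a variant of the separating sequences of functionals used in \cite[Section 3]{HR}.

\begin{proof}[Proof of Theorem B]
Lemmas \ref{Lemma: flexible} and \ref{Lemma: l1} give (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear. Assume that (iii) fails.

Let $X$ be the unconditional sum of WLD spaces $(X_i)_{i\in I}$. Choose in each $X_i$ an M-basis with countable supports. Together they form an M-basis $\{e_\gamma;e^*_\gamma\}_{\gamma\in\Gamma}$ of $X$. For $f\in X^*$ let $I(f)=\{i\colon fP_i\neq0\}$, so that $|\supp f|\leq\max\{|I(f)|,\omega\}$. By unconditionality,
\begin{equation}\label{eq: summable}
\sum_{i\in I}|f(P_ix)|\leq\Lambda\|f\|\|x\|\qquad(x\in X).
\end{equation}
Thus $x\mapsto(f(P_ix))_{i\in I(f)}$ is an operator into $\ell_1(I(f))$ with dense range. As (iii) fails,
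\begin{equation}\label{eq: small}
|I(f)|<\kappa\qquad(f\in X^*).
\end{equation}
If $\kappa$ is regular, Theorem \ref{Th: ladder} with $\mu=\kappa$ shows that (i) fails and gives the last assertion of Theorem B. The same theorem shows that (i) fails if the cardinals $|I(f)|$ are bounded below $\kappa$. So we may assume that $\kappa$ is singular and $\sup_f|I(f)|=\kappa$.

Let $\theta=\cf\kappa$, and let $(\kappa_j)_{j<\theta}$ be a continuous, strictly increasing sequence of cardinals with supremum $\kappa$ and $\kappa_0\geq\theta$. Recursively, choose unit functionals $f_j$ and pairwise disjoint sets $I_j\subseteq I(f_j)$ with $|I_j|=\kappa_j$. After discarding half of each $I_j$, we may assume that $\kappa$ non-zero summands have their index outside $\bigcup_jI_j$. If $\theta=\omega$, the functional $\sum_j2^{-j}f_jP_{I_j}$ violates \eqref{eq: small}. Hence $\theta>\omega$.

For $i\in I_j$ put $g_i=f_jP_i$ and pick a unit vector $v_i\in X_i$ with $g_i(v_i)\neq0$. Let $\Sigma=\{\delta<\theta\colon\cf\delta=\omega\}$. For $\delta\in\Sigma$, let $G_\delta$ be the linear map
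$$G_\delta x=(g_i(x))_{i\in\bigcup_{j<\delta}I_j}.$$
Our first subspace is $Z=\spn\{e_\gamma\}_{\gamma\in\Gamma}$.

\begin{claim}\label{Claim: Z}
For every automorphism $S$ of $X$ there is $\delta\in\Sigma$ with $\dim G_\delta S(Z)\leq\kappa_\delta$.
\end{claim}
\begin{proof}[Proof of Claim \ref{Claim: Z}]
Fix $j<\theta$ and put $h_i=g_iS$ for $i\in I_j$. By \eqref{eq: summable}, $\sum_{i\in I_j}|h_i(x)|\leq\Lambda\|S\|\|x\|$. Split $L=\bigcup_{i\in I_j}I(h_i)$ into disjoint sets $L_i\subseteq I(h_i)$. For $x$ in the algebraic span of the summands, define $h(x)=\sum_ih_i(P_{L_i}x)$. We use the standard averaging over signs, with $i$ and $k$ running through the finitely many indices for which $P_{L_i}x\neq0$:
$$|h(x)|=\Big|\operatorname*{Ave}_{\e_i=\pm1}\sum_i\e_ih_i\Big(\sum_k\e_kP_{L_k}x\Big)\Big|\leq\Lambda^2\|S\|\|x\|.$$
So $h$ extends to a functional with $I(h)=L$, and $|L|<\kappa$ by \eqref{eq: small}. Therefore $\Delta_j=\bigcup_{i\in I_j}\supp h_i$ has cardinality less than $\kappa$.

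Since $\theta$ is regular and uncountable, there is $\delta\in\Sigma$ with $|\Delta_j|\leq\kappa_\delta$ for all $j<\delta$. The claim follows, because $G_\delta Se_\gamma=0$ unless $\gamma\in\bigcup_{j<\delta}\Delta_j$.
\end{proof}

To construct the second subspace, choose pairwise disjoint sets $\Gamma_\delta\subseteq\Gamma$ ($\delta\in\Sigma$) with $|\Gamma_\delta|=\kappa_\delta^+$, using only summands with index outside $\bigcup_jI_j$. For $\delta\in\Sigma$ fix ordinals $\delta_n$ increasing strictly to $\delta$. There are pairwise eventually different functions $\eta_\gamma\in\prod_nI_{\delta_n}$ ($\gamma\in\Gamma_\delta$). Indeed, any family of at most $\kappa_\delta$ such functions is an increasing union of sets $H_n$ with $|H_n|<\kappa_{\delta_n}$. A function whose $n$-th value differs from those of all members of $H_n$, for each $n$, is eventually different from every function in the family.

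Put $y_\gamma=e_\gamma+\sum_n2^{-n}v_{\eta_\gamma(n)}$ if $\gamma\in\bigcup_\delta\Gamma_\delta$, and $y_\gamma=e_\gamma$ otherwise. The subspace $Y=\spn\{y_\gamma\}_{\gamma\in\Gamma}$ is dense, since each $v_i$ lies in the closed span of the unperturbed vectors.

Let $y\in Y$ and $\gamma\in\Gamma_\delta$. The coefficient of $y_\gamma$ in $y$ is $e^*_\gamma(y)$. The ranges of the functions $\eta_\gamma$ are pairwise almost disjoint, also for different values of $\delta$. So for all large $n$, with $i=\eta_\gamma(n)$, we have
$$g_i(y)=2^{-n}g_i(v_i)\,e^*_\gamma(y).$$
Hence the linear map $y\mapsto(e^*_\gamma(y))_{\gamma\in\Gamma_\delta}\in c_{00}(\Gamma_\delta)$ factors through $G_\delta$ on $Y$. If $Y_0$ is dense in $Y$, no coordinate vanishes identically on the image of $Y_0$, so this image has dimension $\kappa_\delta^+$. Therefore $\dim G_\delta(Y_0)\geq\kappa_\delta^+$ for every $\delta\in\Sigma$. By Claim \ref{Claim: Z}, $Y\cap S(Z)$ is not dense for any automorphism $S$, and (i) fails.
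\end{proof}

\section{Asplund spaces}\label{Sec: C}
In this last section we prove Theorem C. Its first half is a diagonalisation in the spirit of \cite[Theorem B]{HR}.

\begin{theorem}[CH]
No Asplund space $X$ of density $\omega_1$ is densely homogeneous.
\end{theorem}
\begin{proof}
As $X$ is Asplund, $\dens X^*=\omega_1$, so $|X^*|=\cc=\omega_1$. We can therefore list all continuous linear maps of infinite rank from $X$ to $\R^\omega$ as $(\Psi_\xi)_{\xi<\omega_1}$. Put $\Phi=\Psi_0$. The preimage of a countable-dimensional subspace under such a map is a countable union of proper closed subspaces, hence meagre. Given an approximating list $(x_\alpha,\e_\alpha)_{\alpha<\omega_1}$, we may thus choose alternately $y_\alpha$ and $z_\alpha$ within $\e_\alpha$ of $x_\alpha$ so that, for all $\xi\leq\alpha$,
\begin{align*}
\Psi_\xi y_\alpha&\notin\spn\big(\{\Psi_\xi y_\beta\}_{\beta<\alpha}\cup\{\Phi z_\beta\}_{\beta<\alpha}\big),\\
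\Phi z_\alpha&\notin\spn\big(\{\Psi_\xi y_\beta\}_{\beta\leq\alpha}\cup\{\Phi z_\beta\}_{\beta<\alpha}\big).
\end{align*}
Let $Y$ and $Z$ be the spans of the $y_\alpha$ and of the $z_\alpha$. If $S$ is an automorphism, then $\Phi S^{-1}=\Psi_\xi$ for some $\xi$. Suppose that $y=Sz\neq0$ with $y\in Y$ and $z\in Z$, so that $\Psi_\xi y=\Phi z$. Among the chosen vectors that occur in $y$ or $z$, the one chosen last must have index less than $\xi$. So $Y\cap S(Z)$ is separable.
\end{proof}

\subsection{The space $K$}
We build a scattered space from finite pieces along the morass of Fact \ref{Fact: morass}. Constructions of this type go back to Koepke and Mart\'inez \cite{KM}; see also \cite{Koszmider}. The feature of our version that matters is Lemma \ref{Lemma: pairs}.

Let $K=\omega_1\times\omega$ and add a point $\infty$. Define the \emph{height} by $h(\xi,n)=\xi$ and $h(\infty)=\omega_1$. Put $n_0=1$ and $n_{k+1}=n_k+m_kn_k$. For $F\in\F_k$ let $\hat F=F\times\{0,\dots,n_k-1\}$, and list this set lexicographically as $(y^F_j)_{j<m_kn_k}$. The order isomorphism between blocks $F,F'$ of the same level induces a bijection $\hat F\to\hat F'$. All our maps will fix $\infty$.

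If $F\in\F_k$ is a half of $B$, define $r^B_F\colon\hat B\to\hat F\cup\{\infty\}$ by
$$r^B_F(\xi,n)=\begin{cases}(\xi,n)&\text{if }\xi\in F,\ n<n_k,\\ y^F_{n-n_k}&\text{if }\xi\in F,\ n\geq n_k,\ h(y^F_{n-n_k})>\xi,\\ \infty&\text{otherwise.}\end{cases}$$
Two properties are immediate. First, if $\psi\colon B_i\to B_{1-i}$ is the order isomorphism, then
\begin{equation}\label{eq: root}
r^B_{B_{1-i}}(p)=\psi(r^B_{B_i}(p))\qquad\text{whenever }h(p)\in B_0\cap B_1.
\end{equation}
Second,
\begin{equation}\label{eq: shadow}
\text{if $\xi\in B_i$, $y\in\hat B_i$ and $h(y)\geq\xi$, then $y=r^B_{B_i}(q)$ for some $q\in\hat B$ of height $\xi$.}
\end{equation}

Let $r^F_F$ be the identity. For blocks $F\subsetneq B$, put $r^B_F=r^{B_i}_F\circ r^B_{B_i}$, where $F\subseteq B_i$. By induction on the level of $B$, these maps never decrease the height, commute with order isomorphisms of blocks, and do not depend on the choice of $i$. Indeed, there is a choice only when $F\subseteq B_0\cap B_1$. In that case the two definitions agree by \eqref{eq: root} at points with height in $B_0\cap B_1$. At the other points both give $\infty$, as their height exceeds $\max F$.

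It follows that $r^F_E\circ r^B_F=r^B_E$ for blocks $E\subseteq F\subseteq B$. Every finite subset of $K$ is contained in some $\hat B$, and $r^B_F$ is the identity on $\hat F$. So the maps $r^B_F$ with fixed $F$ have a common extension $r_F\colon K\cup\{\infty\}\to\hat F\cup\{\infty\}$. These maps satisfy:
\begin{itemize}
\item[(a)] $r_F(p)=p$ for $p\in\hat F$, and $h(r_F(p))>h(p)$ for $p\in K\setminus\hat F$;
\item[(b)] $r_E\circ r_F=r_E$ if $E\subseteq F$;
\item[(c)] if $F,F'\in\F_k$ and $p\in\hat F\setminus\hat F'$, then $r_{F'}(p)=\infty$.
\end{itemize}
For (c), note that the second coordinate of $p$ is less than $n_k$, so each step in the definition of $r_{F'}$ either fixes $p$ or sends it to $\infty$.

Give $K\cup\{\infty\}$ the coarsest topology that makes all $r_F$ continuous. It is the inverse limit of the finite sets $\hat F\cup\{\infty\}$. Indeed, given a thread $(p_F)$, choose $F$ with $h(p_F)$ least. By (a), $p_B=p_F$ for all $B\supseteq F$, so the thread comes from the point $p_F$. Thus $K\cup\{\infty\}$ is compact. It is also scattered: if $p\in\hat F$ has least height in a given set, then $r_F^{-1}(p)$ isolates $p$ in that set, by (a). Consequently $X=C_0(K)$ is an Asplund space.

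\begin{lemma}\label{Lemma: pairs}
Let $F,F'\in\F_k$, let $\phi\colon\hat F\to\hat F'$ be induced by the order isomorphism, and put $\pi(q)=(r_F(q),\phi^{-1}r_{F'}(q))$ for $q\in K$. Suppose that $\pi(p)=(x,x')$.
\begin{enumerate}
\item If $x,x'\neq\infty$, then $x=x'$, and for every $y\in\hat F$ there is $q\in K$ with $\pi(q)=(y,y)$ and $h(q)\geq\min\{h(p),h(y)\}$.
\item If $x$ or $x'$ belongs to $\hat F\cap\hat F'$, then $x=x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a block $B\supseteq F\cup F'$ with $p\in\hat B$. We argue by induction on its level, and show in addition that $q$ can be found in $\hat B$. If $B=F=F'$, take $q=y$. If $F$ and $F'$ lie in the same half $B_i$, apply the inductive hypothesis to $r_{B_i}(p)$, which has the same image under $\pi$ and height at least $h(p)$.

It remains to consider $F\subseteq B_i$ and $F'\subseteq B_{1-i}$. Let $R=B_0\cap B_1$, let $\psi\colon B_i\to B_{1-i}$ be the order isomorphism, and let $\pi''$ be the map associated with the blocks $F$ and $F''=\psi^{-1}(F')$, both contained in $B_i$. By \eqref{eq: root},
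\begin{equation}\label{eq: fold}
\pi(q)=\pi''(r_{B_i}(q))\qquad\text{for all $q\in\hat B$ with }h(q)\in R.
\end{equation}
Under either hypothesis we have $h(p)\in R$. In case (i), this is because $r_{B_0}(p)$ and $r_{B_1}(p)$ both differ from $\infty$. In case (ii), $h(p)$ is at most an element of $F\cap F'\subseteq R$, and $R$ is an initial segment of $B$. Since $\hat F\cap\hat F'\subseteq\hat F\cap\hat F''$, the inductive hypothesis for $r_{B_i}(p)$ gives $x=x'$ in both cases.

In case (i), let $y\in\hat F$ and $\xi=\min\{h(p),h(y)\}\in R$. The inductive hypothesis gives $q_0\in\hat B_i$ with $\pi''(q_0)=(y,y)$ and $h(q_0)\geq\xi$. By \eqref{eq: shadow}, $q_0=r_{B_i}(q)$ for some $q\in\hat B$ of height $\xi$. By \eqref{eq: fold}, $\pi(q)=(y,y)$.
\end{proof}

Functions on $\hat F$ are extended by the value $0$ at $\infty$. Let $E_F=\{g\circ r_F\colon g\in\R^{\hat F}\}$. By (b), these spaces increase with $F$. Their union $Z$ is the dense subspace of $X$ formed by the locally constant functions with compact support. For $\delta<\omega_1$ and $f\in X$ put
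$$\|f\|_\delta=\sup\{|f(p)|\colon p\in K,\ h(p)\geq\delta\}.$$
By (a), if $f\in E_F$, then this supremum may be taken over $p\in\hat F$ only.

For $p=(\xi,n)$, let $k$ be least with $n<n_k$, take $F\in\F_k$ containing $\xi$, and let $z_p$ be the characteristic function of $r_F^{-1}(p)$. By Lemma \ref{Lemma: pairs}(ii), $z_p$ does not depend on the choice of $F$. Hence $z_p\in E_B$ whenever $p\in\hat B$. Moreover, $z_p(p)=1$ and $z_p$ vanishes at all other points of height at least $h(p)$. By this triangularity, $(z_p)_{p\in\hat B}$ is a basis of $E_B$. So $(z_p)_{p\in K}$ is an algebraic basis of $Z$, and $\dens X=\omega_1$. Triangularity also gives, for each finite $A\subseteq K$, a constant $M_A$ such that
\begin{equation}\label{eq: coefficients}
|a_p|\leq M_A\Big\|\sum_{q\in A}a_qz_q\Big\|_{h(p)}\qquad(p\in A)
\end{equation}
for all scalars $(a_q)_{q\in A}$.

\subsection{Martin's Axiom}
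By Lemma \ref{Lemma: flexible}, the next result completes the proof of Theorem C, with $Z$ as the smallest dense subspace.

\begin{theorem}[${\rm MA}_{\omega_1}$]
The family $(z_p)_{p\in K}$ is flexible in $X=C_0(K)$.
\end{theorem}
\begin{proof}
Let dense sets $D_p\subseteq X$ be given. The separable spaces $X_\delta=\overline{\spn}\{z_p\colon h(p)<\delta\}$ form a continuous increasing chain with union $X$, and $\|\cdot\|_\delta$ vanishes on $X_\delta$. By a closing-off argument, there is a closed unbounded set $C\subseteq\omega_1$, with $0\in C$, such that $D_p\cap X_\delta$ is dense in $X_\delta$ whenever $h(p)<\delta\in C$. Let $p^+$ be the least element of $C$ above $h(p)$, and fix a countable dense subset $D'_p$ of $D_p\cap X_{p^+}$.

For a linear map $T$ from a subspace of $X$ into $X$, let $\nn T\in[0,\infty]$ be the least $c$ such that
$$\|Tf\|_\delta\leq c\|f\|_\delta\qquad\text{for all $\delta\in C$ and all $f$ in the domain of $T$.}$$
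A \emph{condition} is a linear map $T\colon\spn\{z_p\}_{p\in A}\to X$, where $A\subseteq K$ is finite, such that $\nn T<1$ and $Tz_p\in D'_p$ for all $p\in A$. Conditions are ordered by extension.

We shall use the following perturbation estimate. Let $A$ be finite and let $d_p\in X_{p^+}$ for $p\in A$. By \eqref{eq: coefficients} and the Hahn--Banach theorem, the coefficient functionals of $(z_p)_{p\in A}$ extend to functionals $z^*_p$ on $X$ with $|z_p^*|\leq M_A\|\cdot\|_{h(p)}$. The operator $\Delta f=\sum_{p\in A}z^*_p(f)d_p$ then satisfies
\begin{equation}\label{eq: perturb}
\Delta z_p=d_p\quad(p\in A),\qquad\Delta z_q\in X_{q^+}\quad(q\in K),\qquad\nn\Delta\leq M_A\sum_{p\in A}\|d_p\|.
\end{equation}
The second assertion holds because $z^*_p(z_q)=0$ if $h(p)>h(q)$. The third holds because, for $\delta\in C$, either $\delta\leq h(p)$ or $\|d_p\|_\delta=0$.

\begin{claim}\label{Claim: extension}
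Let $T$ be a condition, let $A'\subseteq K$ be finite, and let $c>\nn T$ and $\eta>0$ satisfy $c+\eta\leq1$. There are a block $B$ with $A'\subseteq\hat B$, a condition $T^+$ on $E_B$ extending $T$, and an operator $S\colon E_B\to E_B$ that preserves rational-valued functions, such that $\nn S<c$ and $\nn{T^+-S}<\eta$.
\end{claim}
\begin{proof}[Proof of Claim \ref{Claim: extension}]
Let $T$ be defined on $\spn\{z_p\}_{p\in A}$. Approximate each $Tz_p$ by a vector $w_p\in\spn\{z_q\colon h(q)<p^+\}$, and let $\Delta$ correspond to $d_p=Tz_p-w_p$. By \eqref{eq: perturb}, we can arrange that $\nn\Delta<\eta$ and that the map $S_0=T-\Delta$ satisfies $\nn{S_0}<c$. Choose $B$ with $A\cup A'\subseteq\hat B$ and $w_p\in E_B$ for all $p\in A$.

For $x\in\hat B$ let $\delta(x)$ be the largest element of $C$ not exceeding $h(x)$. The functional $f\mapsto(S_0f)(x)$ is dominated by $\nn{S_0}\,\|\cdot\|_{\delta(x)}$. Extend it to $E_B$ with the same bound. Since elements of $E_B$ correspond to their values on $\hat B$, these extensions define an operator $S_1\colon E_B\to E_B$ that extends $S_0$ and has $\nn{S_1}<c$. For $p\in\hat B$ we have $\|z_p\|_{p^+}=0$, hence $\|S_1z_p\|_{p^+}=0$. By \eqref{eq: coefficients}, $S_1z_p$ is a combination of vectors $z_q$ with $q\in\hat B$ and $h(q)<p^+$.

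Thus $S_1+\Delta$ extends $T$ and maps $z_p$ into $X_{p^+}$ for each $p\in\hat B$. We obtain $T^+$ by moving its values at $z_p$, for $p\in\hat B\setminus A$, into $D'_p$. We obtain $S$ by making the coefficients of the vectors $S_1z_p$ rational. By \eqref{eq: perturb} for the set $\hat B$, both changes can be made arbitrarily small in $\nn\cdot$, which gives the two inequalities. In particular $\nn{T^+}<1$.
\end{proof}

\begin{claim}\label{Claim: ccc}
Every uncountable set of conditions contains two compatible ones.
\end{claim}
\begin{proof}[Proof of Claim \ref{Claim: ccc}]
Let $(T_i)_{i<\omega_1}$ be conditions. After extending them by Claim \ref{Claim: extension}, we may assume that $T_i$ is defined on $E_{F_i}$ and comes with an operator $S_i$ and rationals $c_i,\eta_i$ as in that claim, where $c_i+2\eta_i<1$. Passing to an uncountable subfamily, we may assume that:
\begin{itemize}
\item $c_i=c$ and $\eta_i=\eta$, and all $F_i$ have the same level;
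\item the $S_i$ have the same matrix when the sets $\hat F_i$ are identified by the order isomorphisms;
\item the $F_i$ form a $\Delta$-system;
\item the $T_i$ agree at $z_p$ for every $p$ in the common part of the sets $\hat F_i$.
\end{itemize}
The last item uses the countability of the sets $D'_p$.

Take two members of the subfamily, say $(F,T,S)$ and $(F',T',S')$. The maps $T$ and $T'$ have a common linear extension $T''$ to $E_F+E_{F'}=\spn\{z_p\colon p\in\hat F\cup\hat F'\}$. It suffices to show that $\nn{T''}\leq c+2\eta$.

Let $\phi$ and $\pi$ be as in Lemma \ref{Lemma: pairs}. For $g\in\R^{\hat F}$ put $Jg=g\circ r_F$ and $J'g=g\circ\phi^{-1}\circ r_{F'}$. There is a linear map $\sigma$ on $\R^{\hat F}$ with $SJ=J\sigma$ and $S'J'=J'\sigma$. By Lemma \ref{Lemma: pairs}(ii), $Jg=J'g$ if $g$ is supported by $\hat F\cap\hat F'$. So each $f\in E_F+E_{F'}$ can be written as $f=Jg+J'g'$, where $g'$ vanishes on $\hat F\cap\hat F'$. By (c), $f=Jg$ on $\hat F$ and $f=J'g'$ on $\hat F'\setminus\hat F$. Therefore, for $\delta\in C$,
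\begin{equation}\label{eq: pieces}
\|Jg\|_\delta\leq\|f\|_\delta,\qquad\|J'g'\|_\delta\leq\|f\|_\delta.
\end{equation}
Put $u=SJg+S'J'g'$. Since $T''f=TJg+T'J'g'$, we get $\|T''f-u\|_\delta\leq2\eta\|f\|_\delta$. It remains to prove that $|u(p)|\leq c\|f\|_\delta$ whenever $h(p)\geq\delta$.

Let $\pi(p)=(x,x')$, so that $u(p)=(\sigma g)(x)+(\sigma g')(x')$. If $x'=\infty$, then $u(p)=(SJg)(p)$, and if $x=\infty$, then $u(p)=(S'J'g')(p)$. In both cases \eqref{eq: pieces} gives the estimate. Otherwise $x=x'$ by Lemma \ref{Lemma: pairs}(i), and
$$|u(p)|=|(SJ(g+g'))(p)|\leq c\max\{|(g+g')(y)|\colon y\in\hat F,\ h(y)\geq\delta\}.$$
For each such $y$, the same lemma provides $q$ with $\pi(q)=(y,y)$ and $h(q)\geq\delta$. Then $(g+g')(y)=f(q)$, so the maximum is at most $\|f\|_\delta$.
\end{proof}

By Claim \ref{Claim: extension}, for each $p\in K$ the conditions defined at $z_p$ form a dense set. By Claim \ref{Claim: ccc} and ${\rm MA}_{\omega_1}$, some filter meets all these $\omega_1$ sets. Its union is a linear map $T\colon Z\to X$ with $Tz_p\in D_p$ for every $p$. Since $0\in C$, we have $\|T\|\leq1$, and the extension of $T$ to $X$ is the required operator.
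\end{proof}

\end{document}
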